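\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak p^{opp}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\bj}{\mathbf j}
\newcommand{\CO}{\mathsf{CO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{Orbit Counting Rigidity for $\Theta$-positive Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a $\Theta$-positive representation of a non-elementary discrete subgroup $\Gamma\subset\mathsf{PSL}(2,\R)$, possibly infinitely generated, and let $\alpha\in\Theta$. We prove that $e^{-T}\#\{\gamma:\alpha(\kappa(\rho(\gamma)))\le T\}$ converges, and that the limit is positive if and only if $\Gamma$ is a lattice. We also bound the limit in terms of the lengths of the limit curves and the area of the quotient surface. This sharpens Yao's critical exponent rigidity theorem and gives a form of it that needs no geometric finiteness.
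\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hitchin representations \cite{FG} and maximal representations \cite{BIW} are both characterized by a positive boundary map. The $\Theta$-positivity of Guichard and Wienhard \cite{GW,GLW} contains these two theories and two further families. In all of them the simple roots in $\Theta$ behave like hyperbolic length. Potrie--Sambarino \cite{PS} found that every simple root of a Hitchin representation of a closed surface group has critical exponent one. Pozzetti--Sambarino--Wienhard \cite{PSW} extended this to Anosov representations with Lipschitz limit set, Canary--Zhang--Zimmer \cite{CZZ} to cusped Hitchin representations, and Yao \cite{Y1} to all $\Theta$-positive representations of lattices.

In this paper we replace the critical exponent by the leading coefficient of the orbit count. This finer invariant recognizes lattices among all Fuchsian groups.

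Throughout, $G$ is a simple Lie group with a $\Theta$-positive structure. As in \cite{Y1}, it has finitely many components, its identity component has finite center, and it acts trivially on the Dynkin diagram.

\subsection{Counting Rigidity}

Let $\Gamma\subset\mathsf{PSL}(2,\R)$ be a non-elementary discrete group acting on the hyperbolic disk $\D$, with limit set $\Lambda(\Gamma)\subset S^1$. Let $\rho:\Gamma\to G$ be \emph{$\Theta$-positive}: there is a continuous equivariant map $\xi$ from $\Lambda(\Gamma)$ to the flag manifold $\mathcal F_\Theta$ that takes cyclically ordered tuples to positive tuples. Fix $\alpha\in\Theta$, let $\kappa$ be the Cartan projection, and put
\[
|\gamma|=\alpha(\kappa(\rho(\gamma))),\qquad N(T)=\#\{\gamma\in\Gamma:|\gamma|\le T\}.
\]
The critical exponent $\delta^\alpha_\rho(\Gamma)$ is the exponential growth rate of $N(T)$.

\begin{theorem}[{Yao \cite[Theorem 1.2]{Y1}}]\label{yao}
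We have $\delta^\alpha_\rho(\Gamma)\le1$. If $\Gamma$ is geometrically finite, then equality holds exactly when $\Gamma$ is a lattice.
\end{theorem}

The hypothesis in the second sentence is necessary, since an infinite cyclic cover of a closed hyperbolic surface has exponent one. Our main theorem has no such hypothesis.

Let $\bar\alpha\in\Theta$ be the image of $\alpha$ under the opposition involution. Let $\sB$ be the multiple of the Killing form for which the coroot of $\alpha$ has squared length $2$. With the Cartan involution, it defines Riemannian metrics on $\mathcal F_\alpha$ and $\mathcal F_{\bar\alpha}$. When $\Lambda(\Gamma)=S^1$, the projections $\xi^\alpha,\xi^{\bar\alpha}$ of $\xi$ to these manifolds are rectifiable curves. Denote their lengths by $\ell_\alpha,\ell_{\bar\alpha}$.

\begin{theorem}\label{main}
Let $\Gamma\subset\mathsf{PSL}(2,\R)$ be any non-elementary discrete subgroup, $\rho:\Gamma\to G$ a $\Theta$-positive representation, and $\alpha\in\Theta$. Then
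\[
c_\alpha(\rho)=\lim_{T\to\infty}e^{-T}N(T)
\]
exists and is finite. Moreover:
\begin{enumerate}
\item $c_\alpha(\rho)>0$ if and only if $\Gamma$ is a lattice.
\item If $\Lambda(\Gamma)=S^1$, then
\[
c_\alpha(\rho)\le\frac{\ell_\alpha\,\ell_{\bar\alpha}}{\pi\area(\D/\Gamma)}.
\]
\end{enumerate}
\end{theorem}

Torsion and cusps are allowed, and nothing is assumed about the Zariski closure of $\rho(\Gamma)$. For the inclusion of a lattice in $\mathsf{PSL}(2,\R)$, both lengths are $\pi$ and (2) is an equality. So the universal constant $\pi$ is optimal. The estimate $N(T)=o(e^T)$ for non-lattices is optimal too.

\begin{proposition}\label{optimal}
Let $\epsilon(T)>0$ tend to $0$. There is an infinitely generated Fuchsian group whose inclusion in $\mathsf{PSL}(2,\R)$ satisfies $\limsup N(T)/(\epsilon(T)e^T)=\infty$.
\end{proposition}

Theorem \ref{main} contains the bound $\delta^\alpha_\rho(\Gamma)\le1$ and the equality for lattices. We do not reprove the strict inequality in Theorem \ref{yao}, and we do not decide which infinitely generated pairs $(\Gamma,\rho)$ have exponent one.

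\subsection{Volume of the Simple Root Flow}

When $\Lambda(\Gamma)=S^1$, arc length on the two limit curves defines a measure preserving flow on a space $\Omega$ (Section \ref{secflow}). For $G=\mathsf{PSL}(2,\R)$ it is a geodesic flow with its Liouville measure. In general it is only measurable, and it need not be ergodic.

\begin{theorem}\label{volume}
Suppose $\Lambda(\Gamma)=S^1$. Every flow-invariant subset of $\Omega$ of positive volume has volume at least $\pi\area(\D/\Gamma)$. If $\Gamma$ is a lattice, then $\Omega$ has finite volume and consists of finitely many ergodic components, each of which is mixing.
\end{theorem}

For a lattice and a root $\alpha$ that is not adjacent to a simple root outside $\Theta$, the proof gives $c_\alpha(\rho)=\ell_\alpha\ell_{\bar\alpha}/\vol(\Omega)$.

\vspace{3mm}
\textbf{Comparison with Previous Works:}

The counting theorems of Sambarino \cite{S}, Bray--Canary--Kao--Martone \cite{BCKM} and Blayac--Canary--Zhu--Zimmer \cite{BCZZ} concern Anosov or relatively Anosov groups, and functionals in the span of the fundamental weights of $\Theta$. If $\Theta$ is not the set of all simple roots, it contains one \emph{boundary root}, adjacent to its complement, and this root is outside that span. The only root of a maximal representation in higher rank is of this kind. For the other roots, asymptotics for lattices belong to the established theory. The main contributions here are the converse for infinitely generated groups and the area bound, which hold for every root.

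For Hitchin representations of closed surface groups, the invariant measure below comes from Labourie's Liouville current; see Bridgeman--Canary--Labourie--Sambarino \cite{BCLS}. Arc length was used as a Patterson--Sullivan measure in \cite{PSW,Y1}. For maximal representations of lattices in $\mathsf{Sp}(2n,\R)$, Yao \cite{Y2} built the associated measurable Gromov product and invariant measure. Related measurable constructions are due to Kim--Zimmer \cite{KZ}.

Several methods are borrowed. Lemma \ref{triple} uses the photons of Beyrer--Guichard--Labourie--Pozzetti--Wienhard \cite{BGLPW} and is in the spirit of their collar lemma. The Hilbert space argument for mixing is due to Babillot \cite{Ba} and Coud\`ene \cite{Co}, and the passage from mixing to counting follows Margulis and Roblin \cite{R}. Proposition \ref{mixing} is a non-arithmeticity statement of the type proved by Benoist \cite{Be} and Guivarc'h--Raugi \cite{GR}. Its proof uses a contraction argument for analytic functions similar to one of Edwards--Lee--Oh \cite{ELO}.

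\vspace{3mm}
\textbf{Outline of the Paper:}

Section \ref{secpre} collects background and settles the case $\Lambda(\Gamma)\ne S^1$. Section \ref{seccurve} studies the tangent vectors of the limit curve and proves an inequality for positive triples. In Section \ref{secflow} this inequality shows that each ideal triangle carries volume at least $\pi^2$. Section \ref{secnon} proves Theorem \ref{main} for non-lattices. Sections \ref{secmix} and \ref{seccount} prove mixing and the asymptotic formula for lattices.

\section{Preliminaries}\label{secpre}

We replace $G$ by its adjoint image, and write $\gamma$ for $\rho(\gamma)$ acting on flags and tangent vectors. We fix $b_0\in\D$, viewed as the center of the Euclidean unit disk. The notation $\gamma\to\infty$ means that $\gamma$ leaves every finite set.

\subsection{Positive Structures}

Let $\fp,\fq\in\mathcal F_\Theta$ be the standard opposite flags, $U,U^{opp}$ their unipotent radicals, and $L^\circ$ the connected Levi subgroup. The degree one parts of the Lie algebras of $U$ and $U^{opp}$ are the sums of the $L^\circ$-modules $\fu_\beta$ and $\fu_{-\beta}$, for $\beta\in\Theta$. Taking the $\fu_{\pm\beta}$-component of the logarithm gives homomorphisms $\pi_{\pm\beta}$ on $U$ and $U^{opp}$. We use the following facts from \cite{GW}; see also \cite[Section 3]{Y1}.

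\begin{itemize}
\item[(P1)] For $\beta\in\Theta$, the root space $\mathfrak g_\beta$ is a line. The space $\fu_\beta$ contains exactly two $L^\circ$-invariant acute open convex cones $\pm c_\beta$. They are symmetric cones, that is, homogeneous and self-dual. Their extremal rays are $L^\circ$-conjugate to rays in $\mathfrak g_\beta$. Unless $\beta$ is the boundary root, $\fu_\beta=\mathfrak g_\beta$.
\item[(P2)] Given a choice of signs, the exponentials of the closed cones generate a semigroup $U^{\ge0}$. Its interior $U^{>0}$ is stable under left and right multiplication by $U^{\ge0}$. Each $d\in U^{>0}$ is a product of a fixed number of factors $\exp X_i$ with $X_i\in c_{\beta_i}$, in which every $\beta\in\Theta$ occurs. The flag $d\fq$ is transverse to $\fq$.
\item[(P3)] If $(\fp,h_1\fq,h_2\fq)$ is positive, with $h_1,h_2\in U$, then $h_1^{-1}h_2\in U^{>0}$ for some choice of signs.
\end{itemize}

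\begin{lemma}\label{faces}
Let $\sF_1,\sF_2$ be faces of a closed symmetric cone, with spans $V_1,V_2$. Suppose each face contains a vector that pairs strictly positively with all nonzero vectors of the other. Then the pairing of $V_1$ with $V_2$ is perfect, and makes $\sF_1$ and $\sF_2$ dual cones.
\end{lemma}

\begin{proof}
We use the Euclidean Jordan algebra of the cone and its quadratic representation $Q$; see \cite[Chapters II--IV]{FK}. There are idempotents $e_i\in\sF_i$ such that $Q(e_i)$ is the orthogonal projection to $V_i$. It maps the cone onto $\sF_i$, which is a symmetric cone in $V_i$ with unit $e_i$. By hypothesis $Q(e_1)e_2$ is interior to $\sF_1$. Hence $Q(e_1)Q(e_2)Q(e_1)=Q(Q(e_1)e_2)$ restricts to an automorphism of $\sF_1$. The same holds with the indices exchanged. So $Q(e_2):V_1\to V_2$ is an isomorphism carrying $\sF_1$ onto $\sF_2$.
\end{proof}

\subsection{Positive Representations}

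We need three results of \cite{Y1}.

\begin{itemize}
\item[(Y1)] (Propositions 2.15 and 3.19.) Suppose $\gamma_nb_0\to x^*$ and $\gamma_n^{-1}b_0\to y$, and let $\rho(\gamma_n)=k_na_nl_n$ be Cartan decompositions. Then $k_n\fp\to\xi(x^*)$, $l_n^{-1}\fq\to\xi(y)$, and $\beta(\log a_n)\to\infty$ for all $\beta\in\Theta$. Also $\gamma_nf\to\xi(x^*)$ for every flag $f$ transverse to $\xi(y)$.
\item[(Y2)] (Proposition 3.16.) The sums $\sum_id(\xi(x_i),\xi(x_{i+1}))$ over cyclically ordered tuples are bounded.
\item[(Y3)] (Theorem 4.2.) If $p,q\in\Lambda(\Gamma)$ and $\gamma^{-1}b_0$ are at pairwise Euclidean distance at least $\epsilon$, then $d(\xi^\alpha(\gamma p),\xi^\alpha(\gamma q))\asymp_\epsilon e^{-|\gamma|}$.
\end{itemize}

\begin{lemma}\label{second}
If $\Lambda(\Gamma)\ne S^1$, then $\sum_\gamma e^{-|\gamma|}<\infty$. In particular $N(T)=o(e^T)$.
\end{lemma}

\begin{proof}
Choose components $J_1,J_2$ of $S^1-\Lambda(\Gamma)$ with disjoint closures. Let $\Gamma_i$ be the set of $\gamma$ for which $\gamma^{-1}b_0$ is at distance at least $\epsilon$ from $J_i$. For small $\epsilon$ these two sets cover $\Gamma$. The points $\gamma^{-1}b_0$, $\gamma\in\Gamma_i$, project to a bounded part of the geodesic joining the endpoints of $J_i$. So the map $\gamma\mapsto\gamma J_i$ has uniformly finite fibers on $\Gamma_i$. Now apply (Y3) to the endpoints of $J_i$, and sum using (Y2).
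\end{proof}

From now on we assume $\Lambda(\Gamma)=S^1$.

\section{Tangent vectors of the limit curve}\label{seccurve}

\subsection{Cones and the Invariant Current}

For $\beta\in\Theta$, the subspace $\fu_{-\beta}\subset T_\fp\mathcal F_\Theta$ is invariant under the stabilizer of $\fp$, and $U$ acts trivially on it. It defines a $G$-invariant subbundle $E_\beta$ of $T\mathcal F_\Theta$, whose fibers inject into the tangent spaces of $\mathcal F_\beta$. Since $E_{\bar\alpha}(\fq)=\fu_\alpha$, the form $\sB$ gives an invariant perfect pairing of $E_\alpha(f)$ with $E_{\bar\alpha}(f')$ for transverse flags $f,f'$. Put
\[
E_x=E_\alpha(\xi(x)),\qquad \bar E_y=E_{\bar\alpha}(\xi(y)),
\]
and denote their pairing, for $x\ne y$, by $\langle\cdot,\cdot\rangle$.

Let $m,\bar m$ be the pullbacks to $S^1$ of arc length on $\xi^\alpha,\xi^{\bar\alpha}$. They are finite, non-atomic and of full support. Let $v(x),\bar v(y)$ be the unit tangent vectors, which are defined almost everywhere. Every statement below has a symmetric version in which barred and unbarred objects are exchanged.

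\begin{lemma}\label{cones}
There are closed symmetric cones $C_x\subset E_x$ and $\bar C_y\subset\bar E_y$, continuous and $\Gamma$-equivariant, such that the following hold after a possible change of the sign of the pairing.
\begin{enumerate}
\item $C_x$ and $\bar C_y$ are dual whenever $x\ne y$.
\item $v(x)\in C_x$ and $\bar v(y)\in\bar C_y$ almost everywhere.
\item For non-degenerate closed arcs $J\not\ni x$ and $I\not\ni y$, the functionals
\[
P_x(J)=\int_J\langle\cdot,\bar v(y')\rangle\,d\bar m(y'),\qquad \bar P_y(I)=\int_I\langle v(x'),\cdot\rangle\,dm(x')
\]
are strictly positive on $C_x-\{0\}$ and $\bar C_y-\{0\}$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and write $\xi(x)=g\fp$. For $y\ne x$ write $\xi(y)=gh(y)\fq$ with $h(y)\in U$. Order $S^1-\{x\}$ by the orientation. By (P3) and connectedness, there is one choice of signs such that $d=h(y)^{-1}h(y_1)\in U^{>0}$ whenever $y<y_1$. So $M=\pi_\alpha\circ h$ has increments in $c_\alpha$.

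Write $d=\prod\exp X_i$ as in (P2). By acuteness, all $X_i$ tend to $0$ as $y_1\to y$, and $\sum_{\beta_i=\alpha}\|X_i\|\lesssim\|\pi_\alpha(d)\|$. The factors with $\beta_i\ne\alpha$ fix the image $o$ of $\fq$ in $\mathcal F_{\bar\alpha}$. Moving them to the right gives
\[
d\cdot o=\exp\big(\pi_\alpha(d)+o(\|\pi_\alpha(d)\|)\big)\cdot o .
\]
Therefore $\bar v\,d\bar m=(gh(y))_*\,dM$.

Put $\bar C_y=(gh(y))_*\overline{c_\alpha}$. This is one of two opposite cones in $\bar E_y$, and it depends continuously on $(x,y)$. So it does not depend on $x$. It is equivariant because $\Gamma$ preserves the orientation. Define $C_x$ in the same way. The dual of $\bar C_y$ is $\pm C_x$ by (P1), and the sign is constant because the space of pairs is connected. Finally, $U$ acts trivially on $E_\alpha(\fp)$, so
\begin{equation}\label{Pformula}
P_x([y,y_1])(gY)=\pm\sB\big(Y,\pi_\alpha(h(y)^{-1}h(y_1))\big),\qquad Y\in\fu_{-\alpha}.
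\end{equation}
This proves (3).
\end{proof}

Define
\[
j(x,y)=\langle v(x),\bar v(y)\rangle\ge0,\qquad \mu=j\,m\otimes\bar m,\qquad \mu_x=j(x,\cdot)\,\bar m,\qquad\mu^y=j(\cdot,y)\,m .
\]
Thus $\mu_x(J)=P_x(J)(v(x))$. The function $j$ is bounded away from the diagonal, but it is only measurable and it may vanish on a set of positive measure.

Write $\gamma v(x)=\gamma'(x)v(\gamma x)$ and $\gamma\bar v(y)=\bar\gamma'(y)\bar v(\gamma y)$. Then $\gamma'$ and $\bar\gamma'$ are the Radon--Nikodym derivatives of $\gamma$ for $m$ and $\bar m$. Invariance of the pairing gives
\begin{equation}\label{invariance}
j(\gamma x,\gamma y)\gamma'(x)\bar\gamma'(y)=j(x,y),\qquad \mu_x(J)=\gamma'(x)\mu_{\gamma x}(\gamma J).
\end{equation}
In particular $\mu$ is $\Gamma$-invariant.

\subsection{An Inequality for Positive Triples}

The next lemma involves no constant depending on the triple or on $\rho$. This is what lets us treat surfaces of unbounded geometry.

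\begin{lemma}\label{triple}
Let $a,x,y\in S^1$ be distinct, and let $[y,a]$ and $[a,x]$ be the arcs avoiding $x$ and $y$ respectively. For all $u\in C_x$ and $w\in\bar C_y$,
\[
\langle u,w\rangle\le P_x([y,a])(u)\cdot\bar P_y([a,x])(w).
\]
\end{lemma}

\begin{proof}
By bilinearity we may take $u,w$ extremal and nonzero. Reversing the orientation does not change the statement, so let $(a,x,y)$ be positively oriented. Write
\[
\xi(a)=g\fp,\quad\xi(x)=gh\fq,\quad\xi(y)=ghd\fq,\qquad h\in U,\ d\in U^{>0}.
\]
Then $u=(gh)_*Y_0$ and $w=(ghd)_*X_0$, with $Y_0\in\overline{c_{\bar\alpha}}$ and $X_0\in\overline{c_\alpha}$ extremal. By (P2), the flags
\[
f(t)=gh\exp(-tY_0)\fq,\qquad \bar f(s)=ghd\exp(sX_0)\fq
\]
are transverse for all $s,t\ge0$. Both curves are orbits of one-parameter subgroups of the unipotent radical of $\xi(a)$.

Since $\mathfrak g_\alpha$ is a line, $\alpha$ is the restriction of a unique simple root of $\mathfrak g_{\mathbb C}$. Let $W$ be the corresponding fundamental representation. Each flag stabilizes one line in $W$ and one line in $W^*$. For transverse flags, the line of the first in $W$ pairs non-trivially with the line of the second in $W^*$. If $\varepsilon$ is a highest weight vector, then $\mathfrak g_{-\alpha}^2\varepsilon=0$ and
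\[
[X,Y]\varepsilon=\sB(X,Y)\varepsilon\qquad(X\in\fu_\alpha,\ Y\in\fu_{-\alpha}).
\]
Indeed, both sides of the last identity define $L^\circ$-invariant pairings of absolutely irreducible modules, and they agree on the $\mathfrak{sl}_2$-triple of $\alpha$.

Now move $(\xi(x),\xi(y))$ to $(\fp,\fq)$. Let $Y\in\fu_{-\alpha}$ and $X\in\fu_\alpha$ be the images of $-u$ and $w$. Write $\xi(a)=h_1\fq=h_2\fp$ with $h_1\in U$ and $h_2\in U^{opp}$. Let $\eta\in W^*$ span the line of $\fq$, with $\eta(\varepsilon)=1$. As $u$ and $w$ are extremal, (P1) shows that the two one-parameter subgroups move $\varepsilon$ and $\eta$ along affine lines:
\[
\varepsilon(t)=\varepsilon+t(Y\varepsilon+A_1\varepsilon),\qquad\eta(s)=\eta+s(-\eta\circ X+A_2\eta).
\]
These subgroups fix $\eta\circ h_1^{-1}$ and $h_2\varepsilon$. So $\eta(h_1^{-1}\varepsilon(t))$ and $\eta(s)(h_2\varepsilon)$ are constant, which gives
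\[
A_1=\sB(\pi_\alpha(h_1),Y),\qquad A_2=\sB(X,\pi_{-\alpha}(h_2)).
\]
By \eqref{Pformula}, $|A_1|$ and $|A_2|$ are the two factors on the right side of the lemma. By transversality,
\[
\eta(s)(\varepsilon(t))=(1+tA_1)(1+sA_2)-st\,\sB(X,Y)
\]
does not vanish for $s,t\ge0$. Hence $A_1,A_2>0$ and $\sB(X,Y)\le A_1A_2$. The vector $X$ lies in the closure of the cone containing $\pi_\alpha(h_1)$, and $Y$ lies in its dual cone up to sign. So $A_1>0$ forces $\sB(X,Y)\ge0$, that is, $\sB(X,Y)=\langle u,w\rangle$.
\end{proof}

Take $u=v(x)$, take $w$ interior, and let $a\to x$. We obtain:
\begin{equation}\label{infinitemass}
\mu_x\text{ gives infinite mass to every neighborhood of }x.
\end{equation}

\subsection{Shadow Lemmas}

Let $\tau_{x,y}:\bar E_y^*\to E_x$ be the inverse of $u\mapsto\langle u,\cdot\rangle$.

\begin{lemma}\label{cartan}
Suppose $\gamma_nb_0\to x^*$ and $\gamma_n^{-1}b_0\to y$. After passing to a subsequence, there is a cone-preserving map $\Phi:\bar E_y^*\to E_{x^*}$ of norm one such that
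\[
e^{|\gamma_n|}\gamma_n\tau_{x_n,y_n}\to\Phi\qquad\text{whenever }y_n\to y\text{ and }x_n\to x\ne y.
\]
\end{lemma}

\begin{proof}
Use the notation of (Y1). On $\fu_{-\alpha}$ the operator $\mathrm{Ad}(a_n)$ has norm $e^{-|\gamma_n|}$. Pass to a subsequence so that $k_n\to k$, $l_n\to l$ and $e^{|\gamma_n|}\mathrm{Ad}(a_n)|_{\fu_{-\alpha}}\to A$. Write $l_n\xi(x_n)=h_n\fp$, where $h_n$ converges in $U^{opp}$. Then
\[
\rho(\gamma_n)=k_n\,(a_nh_na_n^{-1})\,a_n\,(h_n^{-1}l_n),\qquad a_nh_na_n^{-1}\to1.
\]
The group $U^{opp}$ acts trivially on $E_{\bar\alpha}(\fq)$. So $h_n^{-1}l_n\tau_{x_n,y_n}\to\tau_0l$, where $\tau_0:\fu_\alpha^*\to\fu_{-\alpha}$ is the isometry given by the pairing. Take $\Phi=kA\tau_0l$.
\end{proof}

By compactness, if $x$ and an arc $I$ of length at least $\epsilon$ are at distance at least $\epsilon$ from $\gamma^{-1}b_0$, then
\begin{equation}\label{shadow}
\gamma'(x)\le\|\gamma|_{E_x}\|\asymp_\epsilon e^{-|\gamma|},\qquad m(\gamma I)\asymp_\epsilon e^{-|\gamma|}.
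\end{equation}
For the lower bound on $m(\gamma I)$, note that a limit of $e^{|\gamma_n|}m(\gamma_nI)$ is at least $\|\Phi\bar P_y(I)\|$. This is positive, since $\Phi\ne0$ preserves the cones and $\bar P_y(I)$ is an interior point.

Fix $\vartheta\in(0,\pi)$. Let $\cK$ be the compact set of pairs $\zeta=(x,y)$ at angular distance at least $\vartheta$, and let $I_y=\{x:(x,y)\in\cK\}$. Let $\cK_\gamma$ consist of those $\zeta\in\cK\cap\gamma^{-1}\cK$ for which the projection of $\gamma^{-1}b_0$ to the geodesic $\zeta$ lies between the projection of $b_0$ and $y$. Then
\[
\cK\cap\gamma^{-1}\cK=\cK_\gamma\cup\gamma^{-1}\cK_{\gamma^{-1}}.
\]
As $\gamma\to\infty$, uniformly on $\cK_\gamma$, the point $y$ is close to $\gamma^{-1}b_0$ and $\gamma x$ is close to $\gamma b_0$. So the first estimate of \eqref{shadow} holds on $\cK_\gamma$.

\begin{lemma}\label{boxes}
\begin{enumerate}
\item As $\gamma\to\infty$, uniformly for $(x,y)\in\cK_\gamma$,
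\[
\mu(\cK_\gamma)=\mu(\gamma I_y\times I_{\gamma x})+o(e^{-|\gamma|})\asymp e^{-|\gamma|}.
\]
\item The projection of $\mu|_{\cK_\gamma}$ to the first coordinate has $m$-density $\lesssim\gamma'$.
\item For each $R$, the families $\{\cK_\gamma\}$ and $\{\gamma\cK_\gamma\}$, taken over $T\le|\gamma|\le T+R$, have multiplicity bounded independently of $T$.
\end{enumerate}
In particular $N(T)=O(e^T)$.
\end{lemma}

\begin{proof}
(1) The set $\cK_\gamma$ lies between two sets $I\times\gamma^{-1}J$, where $I,J$ arise from $I_y,I_{\gamma x}$ by shrinking or enlarging by $o(1)$. For subsets $I',J'$ of the enlarged arcs, \eqref{shadow} gives
\[
\mu(I'\times\gamma^{-1}J')=\mu(\gamma I'\times J')\lesssim e^{-|\gamma|}m(I')\bar m(J').
\]
This proves the equality. By Lemma \ref{cones}(3), $\mu(\gamma I_y\times I_{\gamma x})\asymp m(\gamma I_y)\asymp e^{-|\gamma|}$.

(2) The fiber over $x$ lies in $\gamma^{-1}I_{\gamma x}$. Apply \eqref{invariance}.

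(3) Let $\zeta\in\cK_\gamma\cap\cK_\eta$ and $\delta=\eta\gamma^{-1}$. After possibly exchanging $\gamma$ and $\eta$, we have $\gamma\zeta\in\cK_\delta$. Submultiplicativity of the norms in \eqref{shadow} gives $|\delta|\le|\eta|-|\gamma|+O(1)$. By (Y1), this confines $\delta$ to a finite set. The second family is treated in the same way, using $\gamma^{-1}\eta$.
\end{proof}

\section{The simple root flow and its volume}\label{secflow}

\subsection{Construction and the Hopf Argument}

The group $\Gamma$ acts on triples $(x,y,t)$, with $x\ne y$ and $t\in\R$, by
\[
\gamma(x,y,t)=(\gamma x,\gamma y,t+\log\gamma'(x)).
\]
It preserves $\mu\otimes dt$. Let $\Omega$ be the quotient, with the flow that translates $t$.

We also need compact extensions. Let $\CO(D)=\R_{>0}\mathsf O(D)$, and write $|g|$ for the scale factor of $g\in\CO(D)$. A \emph{conformal cocycle} is a measurable cocycle $c(\gamma,x)\in\CO(D)$ with $|c(\gamma,x)|=\gamma'(x)$. We allow $D$ to be a $\Gamma$-invariant function of $x$. Let $\Omega_c$ be the quotient for the action
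\[
\gamma(x,y,g)=(\gamma x,\gamma y,c(\gamma,x)g),
\]
with the measure $\mu\otimes dg$. It maps onto $\Omega$ by $t=\log|g|$. Put $U_TF(x,y,g)=F(x,y,e^Tg)$. What follows applies to $\Omega$ as well.

A \emph{box} is a set $\cK\times Q$ with $Q$ compact. By \eqref{shadow}, $\gamma'$ tends uniformly to $0$ on $\cK_\gamma$ and to $\infty$ on $\gamma^{-1}\cK_{\gamma^{-1}}$. So a box meets only finitely many of its translates, and the quotients are well-defined $\sigma$-finite measure spaces. The \emph{periodization} $\sum_\gamma F_0\circ\gamma$ of a bounded function $F_0$ supported in a box is bounded and integrable. If $F_i$ is the periodization of a real function $\varphi_i(\zeta)f_i(g)$ of this kind, then
\begin{equation}\label{correlation}
\int F_1\cdot U_TF_2=\sum_\gamma\int\varphi_1(\zeta)\varphi_2(\gamma\zeta)\int f_1(g)f_2(e^Tc(\gamma,x)g)\,dg\,d\mu(\zeta).
\end{equation}

Let $\cH(\Omega_c)\subset L^2(\Omega_c)$ be the closed span of all weak limit points of $U_TF$ as $T\to-\infty$, for all $F\in L^2(\Omega_c)$. It contains the invariant vectors.

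\begin{lemma}\label{hopf}
The space $\cH(\Omega_c)$ is unchanged if $-\infty$ is replaced by $+\infty$. If $F\perp\cH(\Omega_c)$, then $U_TF\to0$ weakly. Every function in $\cH(\Omega_c)$ is almost everywhere independent of $y$.
\end{lemma}

\begin{proof}
A vector $F$ is orthogonal to $\cH(\Omega_c)$ exactly when $U_TF\to0$ weakly as $T\to+\infty$. By considering the cyclic subspace of $F$, this is equivalent to $(U_TF,F)\to0$. The last condition is symmetric in $T$, which gives the first two claims.

For the third, it suffices to treat the periodization $F$ of a function $f(x,g)\varphi(y)$ supported in a box, with $f$ bounded and $\varphi$ continuous. Such functions span a dense subspace. We have
\[
U_TF(x,y,g)=\sum_\gamma f(\gamma x,e^Tc(\gamma,x)g)\,\varphi(\gamma y),
\]
and the number of nonzero terms is bounded. Let $(x,y,g)$ range over a box and let $T\to-\infty$. If the first factor is nonzero, then $\gamma'(x)\to\infty$. By \eqref{shadow}, $\gamma\to\infty$ and $\gamma^{-1}b_0$ is close to $x$. Hence $\gamma y$ is close to $\gamma(-x)$, where $-x$ is the antipode. So $U_TF(x,y,g)-U_TF(x,-x,g)\to0$ uniformly on the box. The functions independent of $y$ form a weakly closed subspace of $L^2$ of the box, and the claim follows.
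\end{proof}

\begin{corollary}\label{equivariant}
Suppose $\vol(\Omega)<\infty$. Let $f(x,y)$ be measurable, with values in a finite-dimensional representation of $\mathsf O(D)$, and equivariant for the cocycle $c/|c|$. Then $f$ is $\mu$-almost everywhere independent of $y$.
\end{corollary}

\begin{proof}
Bounded functions of $(g/|g|)^{-1}f(x,y)$ are invariant vectors in $L^2(\Omega_c)$.
\end{proof}

By \eqref{invariance}, the coordinate $-t-\log j(x,y)$ identifies $\Omega$ with the space built from $\bar\gamma'$, and reverses time. So every $F\in\cH(\Omega)$ has two expressions:
\begin{equation}\label{twosided}
F(x,y,t)=F^+(x,t)=F^-(y,t+\log j(x,y)).
\end{equation}
A \emph{block} is a pair $(A,B)$ of $\Gamma$-invariant Borel subsets of $S^1$ with
\[
\mu(A\times B)>0,\qquad\mu(A\times B^c)=\mu(A^c\times B)=0.
\]
Let $\Omega(A,B)$ be the part of $\Omega$ over $A\times B$. By \eqref{twosided}, every flow-invariant set of finite positive volume has this form.

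\subsection{The Lower Bound}

\begin{proposition}\label{lower}
Let $(A,B)$ be a block and $\lambda\ge1$. Suppose that, for $\mu$-almost every $(x,y)\in A\times B$ and all $a\ne x,y$,
\begin{equation}\label{lambda}
\mu_x([y,a])\,\mu^y([a,x])\ge\lambda\,j(x,y).
\end{equation}
Then $\vol\Omega(A,B)\ge\lambda\pi\area(\D/\Gamma)$.
\end{proposition}

By Lemma \ref{triple}, the hypothesis always holds with $\lambda=1$.

\begin{proof}
\textbf{Step 1: One triangle.}
Let $\Delta$ be an ideal triangle with vertices $a_1,a_2,a_3$. They cut $S^1$ into arcs $I=[a_1,a_2]$, $J_1=[a_3,a_1]$ and $J_2=[a_2,a_3]$. Consider the triples $(x,y,t)$ with $x\in I\cap A$ such that, for $i=1$ or $2$,
\begin{equation}\label{timeinterval}
y\in J_i,\qquad e^t\mu_x(J_i)\le1<e^t\mu_x(J_1\cup J_2).
\end{equation}
Their measure is $\int_{I\cap A}H(\mu_x(J_1),\mu_x(J_2))\,dm$, where
\[
H(p,q)=p\log\frac{p+q}p+q\log\frac{p+q}q.
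\]
The function $H$ is homogeneous of degree one and increasing in each variable.

The action on $S^1$ is minimal, so $B$ meets every arc in positive measure. Choose generic points $y_n\in B$ with $y_n\to a_3$ and $\bar v(y_n)\to w\in\bar C_{a_3}$. For almost every $x\notin A$ we have $j(x,y_n)=0$. For almost every $x$, inequality \eqref{lambda} holds at all the pairs $(x,y_n)$; it is trivial when $j(x,y_n)=0$.

Rescale $w$ so that $\phi(x)=\bar P_{a_3}([a_1,x])(w)$ increases from $0$ to $1$ on $I$. Its $m$-derivative is $\phi'(x)=\langle v(x),w\rangle$. Letting $n\to\infty$, we find that $\phi'=0$ almost everywhere off $A$, and that
\[
\mu_x(J_1)\ge\lambda\frac{\phi'(x)}{\phi(x)},\qquad\mu_x(J_2)\ge\lambda\frac{\phi'(x)}{1-\phi(x)}.
\]
So the measure in question is at least
\[
\lambda\int_0^1H\Big(\frac1s,\frac1{1-s}\Big)ds=-\lambda\int_0^1\Big(\frac{\log(1-s)}s+\frac{\log s}{1-s}\Big)ds=\frac{\lambda\pi^2}3.
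\]
Let $S(\Delta)$ be the union of the sets obtained from the three sides of $\Delta$. It lies over $A\times B$ up to a null set, and its measure is at least $\lambda\pi^2$. By \eqref{invariance}, $S(\gamma\Delta)=\gamma S(\Delta)$.

Suppose $\Delta$ and $\Delta'$ have disjoint interiors, and the geodesic from $x$ to $y$ crosses first $\Delta$ and then $\Delta'$. Then the arc $J_1'\cup J_2'$ of $\Delta'$ lies in the arc $J_i$ of $\Delta$ that contains $y$. So the two time intervals in \eqref{timeinterval} are disjoint. Thus $S(\Delta)\cap S(\Delta')$ is null.

\textbf{Step 2: Exhaustion.}
Let $\mathcal N_n$ be the component containing $b_0$ of the open $n$-neighborhood of $\Gamma b_0$. Its stabilizer $\Gamma_n$ is generated by the finitely many $\gamma$ with $d_\D(b_0,\gamma b_0)<2n$. Take $n$ so large that $\Gamma_n$ is non-elementary, and let $\mathcal C_n$ be the convex hull of $\Lambda(\Gamma_n)$.

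If $\gamma\notin\Gamma_n$, then $\mathcal C_n$ and $\gamma\mathcal C_n$ have disjoint interiors. Otherwise, since the limit sets are perfect, some pair in $\Lambda(\Gamma_n)$ links a pair in $\gamma\Lambda(\Gamma_n)$. By density of fixed point pairs, an axis of $\Gamma_n$ then crosses an axis of $\gamma\Gamma_n\gamma^{-1}$. These axes are at bounded distance from paths in $\mathcal N_n$ and $\gamma\mathcal N_n$. The paths must meet, which is impossible.

So the interior of $\mathcal C_n/\Gamma_n$ embeds in $\D/\Gamma$. The sets $\mathcal C_n$ increase to $\D$, because $\Lambda(\Gamma)=S^1$. Hence $\area(\mathcal C_n/\Gamma_n)\to\area(\D/\Gamma)$.

\textbf{Step 3: Packing.}
By Selberg's lemma, $\Gamma_n$ has a torsion-free subgroup $\Gamma'$ of finite index $d$. The surface $\mathcal C_n/\Gamma'$ has finite area and geodesic boundary. It therefore carries a geodesic lamination whose complement consists of $r=d\area(\mathcal C_n/\Gamma_n)/\pi$ ideal triangles. Let $\Delta_1,\dots,\Delta_r$ be lifts of them.

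The family of triangles $\gamma\Delta_i$, indexed by $\gamma\in\Gamma$ and $i\le r$, splits into $d$ subfamilies with pairwise disjoint interiors. To form one, choose one $\Gamma'$-coset inside each $\Gamma_n$-coset. By Step 1,
\[
\sum_{\gamma,i}1_{\gamma S(\Delta_i)}\le d\quad\text{almost everywhere}.
\]
Integrating over a fundamental domain gives $r\lambda\pi^2\le d\vol\Omega(A,B)$. Let $n\to\infty$.
\end{proof}

\subsection{Finite Volume for Lattices}

\begin{proposition}\label{finite}
If $\Gamma$ is a lattice, then $\vol(\Omega)<\infty$.
\end{proposition}

\begin{proof}
Remove from $\D$ an invariant family of disjoint open horoballs at the cusps. The translates of some ball about $b_0$ cover the rest. Choose $\cK$ containing all geodesics that meet this ball.

Let $\zeta=(x,y)$ have no parabolic endpoint. Mark a bi-infinite sequence of points on it, running from $x$ to $y$ outside the horoballs. We can arrange that consecutive points are at distance at most $1$ or lie on the boundary of one horoball. Let $\gamma_n$ move the $n$-th point into the ball. Then $\gamma_n\zeta\in\cK$. Moreover, $\gamma_{n+1}\gamma_n^{-1}$ lies in a fixed set $\mathcal S$, which is a finite union of sets $g_1\langle q\rangle g_2$ with $q$ parabolic or trivial.

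By \eqref{shadow}, $t_n=t+\log\gamma_n'(x)$ tends to $\mp\infty$ as $n\to\pm\infty$. So $t_n\ge0>t_{n+1}$ for some $n$. It follows that
\[
\vol(\Omega)\le\sum_{\delta\in\mathcal S}\int_{\cK\cap\delta^{-1}\cK}\log^+\frac1{\delta'(x)}\,d\mu .
\]
Each term is finite. For all but finitely many $\delta$, only $\cK_\delta$ contributes. By \eqref{shadow} and Lemma \ref{boxes}(2), its contribution is $\lesssim(1+|\delta|)e^{-|\delta|}$.

Since $|g_1q^ng_2|=|q^n|+O(1)$, it remains to sum this bound over the positive powers of a parabolic $q$. The root $\alpha$ is a linear combination of highest weights of linear representations. So Jordan normal form gives $|q^n|=an+b\log n+O(1)$ for some $a,b$. Take an arc $I$ away from the fixed point of $q$, whose $q$-translates are disjoint. Then $\sum e^{-|q^n|}\lesssim\sum m(q^nI)<\infty$. Hence either $a>0$, or $a=0$ and $b>1$. In both cases $\sum(1+|q^n|)e^{-|q^n|}<\infty$.
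\end{proof}

\section{Groups that are not lattices}\label{secnon}

\begin{proposition}\label{zero}
If $\area(\D/\Gamma)=\infty$, then $\cH(\Omega)=0$.
\end{proposition}

\begin{proof}
Let $F\in\cH(\Omega)$ be nonzero, and write it as in \eqref{twosided}. Choose a generic $y_0$ for which $F_0=F^-(y_0,\cdot)$ is a nonzero element of $L^2_{loc}(\R)$. Let $A$ be the set of $x$ such that $F^+(x,\cdot)$ is a translate of $F_0$. Define $B$ in the same way using $F^-$. These sets are measurable and $\Gamma$-invariant. By \eqref{twosided}, $m(A)>0$, and $x\in A$ is equivalent to $y\in B$ for $\mu$-almost every $(x,y)$. So $(A,B)$ is a block.

Suppose $F_0$ has a period $p>0$. Then $\int_0^p|U_TF|^2\,dT$ is a positive constant on $\Omega(A,B)$. It is integrable, so $\Omega(A,B)$ has finite volume. This contradicts Proposition \ref{lower}.

So $F_0$ has no nonzero period. There are then unique positive measurable functions $j_1$ on $A$ and $j_2$ on $B$ with
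\[
F^+(x,t)=F_0(t+\log j_1(x)),\qquad F^-(y,t)=F_0(t-\log j_2(y)).
\]
By uniqueness, $j_1(\gamma x)\gamma'(x)=j_1(x)$, and $j(x,y)=j_1(x)j_2(y)$ for $\mu$-almost every $(x,y)\in A\times B$. In particular $j_1m|_A$ is $\Gamma$-invariant.

There are constants $c_0,C_0>0$ with $\mu_x(I_x)\ge c_0$, and $j\le C_0$ on $\cK$. Choose $\epsilon>0$ with $\bar m\{y\in B:j_2(y)<\epsilon\}<c_0/C_0$. For almost every $x\in A$, the measure $\mu_x$ then charges $\{y\in I_x\cap B:j_2(y)\ge\epsilon\}$. So $j_1(x)\le C_0/\epsilon$. We have found a nonzero finite invariant measure on $S^1$, which a non-elementary group does not have.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\Gamma$ is not a lattice]
By Lemma \ref{second} we may assume $\Lambda(\Gamma)=S^1$. By Lemma \ref{boxes}(1) and (2), there is $\epsilon>0$ such that, for all but finitely many $\gamma$,
\[
\mu\{\zeta\in\cK_\gamma:\epsilon\le e^{|\gamma|}\gamma'(x)\le\epsilon^{-1}\}\ge\epsilon e^{-|\gamma|}.
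\]
Let $F$ be the periodization of the indicator of $\cK\times[-R,R]$, where $R=1+|\log\epsilon|$. For large $T$, formula \eqref{correlation} gives
\[
e^{-T}\#\{\gamma:T\le|\gamma|\le T+1\}\lesssim\int F\cdot U_TF.
\]
The right side tends to $0$ by Lemma \ref{hopf} and Proposition \ref{zero}. Summing over unit intervals gives $N(T)=o(e^T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Here $|\gamma|=d_\D(b_0,\gamma b_0)$. We glue a chain of hyperbolic pairs of pants $Y_1,Y_2,\dots$. The first has two cusps and a boundary geodesic of length $l_1$. For $n\ge2$, $Y_n$ has one cusp and boundary lengths $l_{n-1},l_n$. Let $\Gamma_n\supset\Gamma_{n-1}$ be the group of $Y_1\cup\dots\cup Y_n$.

Suppose $l_1,\dots,l_{n-1}$ have been chosen. The holonomy of $\Gamma_n$ depends continuously on $l_n\ge0$, and it is a lattice for $l_n=0$. By classical lattice point counting, there is $T_n\ge n$ such that this lattice has more than $n\epsilon(T_n)e^{T_n}$ elements with $|\gamma|<T_n$. This remains true for some $l_n>0$. The union of the resulting groups $\Gamma_n$ is the required Fuchsian group.
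\end{proof}

\section{Mixing of the frame flow}\label{secmix}

From now on $\Gamma$ is a lattice. By Propositions \ref{lower} and \ref{finite}, $\Omega$ has finitely many ergodic components $\Omega_i=\Omega(A_i,B_i)$. The sets $A_i$ partition $S^1$ up to a null set, and so do the $B_i$.

For the boundary root, the scalar $\gamma'(x)$ does not determine $|\gamma|$. We recover $|\gamma|$ by using frames.

\subsection{Frames}

Let $\sF_x$ be the smallest face of $C_x$ containing $v(x)$, and let $V_x$ be its span. Define $\bar\sF_y$ and $\bar V_y$ in the same way. The dimensions of these spaces are $\Gamma$-invariant, and we denote them by $D$. If $j(x,y)=0$, the pairing vanishes on $V_x\times\bar V_y$, because $v(x)$ and $\bar v(y)$ are interior to their faces.

\begin{lemma}\label{frames}
There are measurable isomorphisms $e(x):\R^D\to V_x$ and $\bar e(y):\R^D\to\bar V_y$, and conformal cocycles $c$ over $x$ and $\bar c$ over $y$, with
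\[
\gamma e(x)=e(\gamma x)c(\gamma,x),\qquad\gamma\bar e(y)=\bar e(\gamma y)\bar c(\gamma,y).
\]
They can be chosen so that the following hold for $\mu$-almost every $(x,y)$.
\begin{enumerate}
\item For all arcs $J\not\ni x$ and $I\not\ni y$,
\[
P_x(J)|_{V_x}=\frac{\mu_x(J)}{j(x,y)}\langle\cdot,\bar v(y)\rangle,\qquad \bar P_y(I)|_{\bar V_y}=\frac{\mu^y(I)}{j(x,y)}\langle v(x),\cdot\rangle .
\]
\item The pairing of $V_x$ with $\bar V_y$ is perfect, and $\sF_x,\bar\sF_y$ are dual.
\item The matrix $\bj(x,y)$ defined by $\langle e(x)a,\bar e(y)b\rangle=b^{\top}\bj(x,y)a$ lies in $\CO(D)$, and $|\bj|=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The John ellipsoid of $\{u:v(x)\pm u\in C_x\}$ defines a Euclidean norm on $V_x$, which $\gamma$ multiplies by $\gamma'(x)$. Do the same for $\bar V_y$. Measurable orthonormal frames now give conformal cocycles.

By \eqref{invariance} and Corollary \ref{equivariant}, the functional $\langle\cdot,\bar v(y)\rangle/j(x,y)$ on $V_x$ does not depend on $y$. Integrating in $y$ gives the first formula in (1), and the second is symmetric. By Lemma \ref{cones}(3), $\bar v(y)$ is then strictly positive on $\sF_x-\{0\}$, and $v(x)$ is strictly positive on $\bar\sF_y-\{0\}$. Lemma \ref{faces} gives (2).

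Finally, consider the norm on $V_x$ dual to that of $\bar V_y$, divided by $j(x,y)$. It is also multiplied by $\gamma'(x)$ under $\gamma$, so by Corollary \ref{equivariant} it does not depend on $y$. Taking $e(x)$ orthonormal for this norm gives (3).
\end{proof}

Define
\[
\lambda(x,y)=\max\Big\{\frac{j(x,y)\langle u,w\rangle}{\langle u,\bar v(y)\rangle\langle v(x),w\rangle}:u\in\sF_x-\{0\},\ w\in\bar\sF_y-\{0\}\Big\}\ge1.
\]
This function is $\Gamma$-invariant, so it equals a constant $\lambda_i$ over $\Omega_i$. Substituting Lemma \ref{frames}(1) into Lemma \ref{triple} gives \eqref{lambda} with $\lambda=\lambda_i$. Hence
\begin{equation}\label{refined}
\vol(\Omega_i)\ge\lambda_i\,\pi\area(\D/\Gamma).
\end{equation}

Call a compact set $\cG\subset\cK\cap\{j>0\}$ \emph{good} if it has the following properties.
\begin{itemize}
\item The conclusions of Lemma \ref{frames} hold on $\cG$, and $D,v,\bar v,e,\bar e,\lambda$ are continuous on it.
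\item Uniformly for $(x,y)\in\cG$, the $m$-averages of $v$ over shrinking arcs containing $x$ converge to $v(x)$. The same holds for $\bar v$ at $y$.
\end{itemize}
Averages are taken in local trivializations. By the theorems of Lebesgue, Lusin and Egorov, there are good sets with $\mu(\cK-\cG)$ arbitrarily small.

For $\zeta=(x,y)$ and $\zeta^*=(x^*,y^*)$ in $\cG$ with the same $D$, and for $g\in\CO(D)$, put
\[
\Psi(\zeta,\zeta^*,g)=e(x^*)\,g\,\bj(x,y)^{-1}\,\bar e(y)^{\top}:\bar E_y^*\to E_{x^*}.
\]

\begin{lemma}\label{approx}
Let $\cG$ be good, let $\zeta\in\cK_\gamma\cap\cG\cap\gamma^{-1}\cG$, and put $\Psi_\gamma=\Psi(\zeta,\gamma\zeta,c(\gamma,x))$. Uniformly as $\gamma\to\infty$:
\begin{enumerate}
\item $\gamma\tau_{x,y}=\Psi_\gamma+o(e^{-|\gamma|})$, and hence $\|\Psi_\gamma\|\sim e^{-|\gamma|}$.
\item $\mu(\cK_\gamma)\sim\gamma'(x)\,j(x,y)^{-1}\,\mu^y(I_y)\,\mu_{\gamma x}(I_{\gamma x})$.
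\item $\|\Psi_\gamma\|\le\lambda(x,y)\gamma'(x)/j(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of $\bar E_y^*$ onto $\tau_{x,y}^{-1}V_x$ along the annihilator of $\bar V_y$. It is continuous on $\cG$, and $\Psi_\gamma=\gamma\tau_{x,y}\Pi$. The arc $\gamma I_y$ contains $\gamma x$ and shrinks, so
\begin{equation}\label{lebesgue}
\gamma\tau_{x,y}\bar P_y(I_y)=\tau_{\gamma x,\gamma y}\bar P_{\gamma y}(\gamma I_y)=m(\gamma I_y)\big(v(\gamma x)+o(1)\big).
\end{equation}

(1) Take a sequence along which $\zeta$ and $\gamma\zeta$ converge, with limits $(x,y)$ and $(x^*,y^*)$, and let $\Phi$ be given by Lemma \ref{cartan}. By \eqref{lebesgue}, $\Phi$ sends an interior point of the cone to a multiple of $v(x^*)$. As $\Phi$ preserves the cones, its image lies in $V_{x^*}$. The transpose of $\gamma\tau_{x,y}$ is the corresponding map for $\gamma^{-1}$ and $\bar\alpha$ at $\gamma\zeta$. So the same argument puts the image of $\Phi^{\top}$ in $\bar V_y$. This says that $\Phi\Pi=\Phi$, which proves (1).

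(2) By Lemma \ref{frames}(1), $\Psi_\gamma\bar P_y(I_y)=\mu^y(I_y)\gamma v(x)/j(x,y)$. With (1) and \eqref{lebesgue}, this gives
\[
m(\gamma I_y)\sim\mu^y(I_y)\gamma'(x)/j(x,y).
\]
Averaging $v$ once more gives $\mu(\gamma I_y\times I_{\gamma x})\sim m(\gamma I_y)\mu_{\gamma x}(I_{\gamma x})$. Now use Lemma \ref{boxes}(1).

(3) Let $\omega$ be a unit functional that is non-negative on $\bar C_y$. On $\bar V_y$ it equals $\langle u,\cdot\rangle$ for some $u\in\sF_x$, and $\Psi_\gamma\omega=\gamma u$. Since $\langle u,\bar v(y)\rangle\le1$, the definition of $\lambda$ gives
\[
\langle u,w\rangle\le(\lambda/j)\langle v(x),w\rangle\qquad(w\in\bar\sF_y).
\]
By duality of the faces, $(\lambda/j)v(x)-u\in\sF_x$. The norm is monotone on a self-dual cone, so $\|\gamma u\|\le\lambda\gamma'(x)/j$. By the Perron--Frobenius theorem for $\Psi_\gamma^{\top}\Psi_\gamma$, the norm of $\Psi_\gamma$ is attained on the cone.
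\end{proof}

\subsection{Non-arithmeticity}

\begin{lemma}\label{transcendence}
Let $A$ be an invertible linear map of $\mathbb C^n$ with spectral radius less than one, and let $\theta\ne0$ be real. Let $f_1,f_2$ be rational functions regular at $0$, with $f_1(0)>0$. Suppose $f_1$ is regular at $z$, and $f_2(A^kz)=f_1(A^kz)^{i\theta}$ for all large $k$. Then $f_1(z)=f_1(0)$.
\end{lemma}

\begin{proof}
Expand $\varphi=f_2-f_1^{i\theta}$ at $0$ in Jordan coordinates for $A$. Each monomial is a generalized eigenvector for composition with $A$. Grouping monomials by the modulus $r$ of the eigenvalue gives $\varphi=\sum_r\varphi_r$. Each $\varphi_r$ is a polynomial, and the moduli accumulate only at $0$.

The sequence $\varphi_r(A^kz)$ is an exponential polynomial in $k$ whose bases have modulus $r$. If it is not identically zero, it is not $o(r^k)$. The sum of the terms of smaller modulus is $o(r^k)$, by Taylor's theorem. Considering the largest $r$ with a nonzero sequence shows that all these sequences vanish. So $\varphi$ vanishes near $0$ on the Zariski closure of $\{A^kz:k\in\mathbb Z\}$.

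Let $Z_0$ be an irreducible component of this closure containing $z$. A power of $A$ preserves it, so $0\in Z_0$. If $f_1$ is not constant on $Z_0$, it is non-constant on some irreducible curve in $Z_0$ passing near $0$. On the smooth completion of this curve, $df_2/f_2=i\theta\,df_1/f_1$. At a zero of $f_1$, the left side has an integer residue and the right side has a nonzero imaginary one. This is a contradiction.
\end{proof}

\begin{proposition}\label{mixing}
For the cocycle of Lemma \ref{frames}, every $F\in\cH(\Omega_c)$ is flow-invariant. Consequently, for every $F\in L^2(\Omega_c)$, $U_TF$ converges weakly to the projection of $F$ on the invariant vectors.
\end{proposition}

\begin{proof}
The coordinate $(\bj(x,y)g)^{-\top}$ identifies $\Omega_c$ with the space built from $\bar c$. So Lemma \ref{hopf} gives
\[
F(x,y,g)=F^+(x,g)=F^-(y,\bj(x,y)g).
\]
Let $\Sigma_x\subset\CO(D)$ be the closed group of left translations preserving $F^+(x,\cdot)$. Suppose that $\R_{>0}\not\subset\Sigma_x$ on a set of positive measure. Choose a $\mu$-generic pair $\zeta_1=(x_1,y_1)$ with $x_1$ in this set, and a $\mu^{y_1}$-generic point $x_2\ne x_1$. Put $\Sigma=\Sigma_{x_1}$.

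\textbf{Step 1: A relation between rational functions.}
Let $M$ be the closure of the projection of $\Sigma$ to $\mathsf O(D)$. The group $\R_{>0}\Sigma$ is dense in $\R_{>0}M$. So $\Sigma$ is normal in $\R_{>0}M$, and the quotient is a non-trivial abelian group in which $\R_{>0}$ has dense image. A non-trivial character of the quotient gives a real $\theta\ne0$ and a character $\chi$ of $M$ with
\[
\chi(g/|g|)=|g|^{i\theta}\qquad(g\in\Sigma).
\]
The square $\chi^2$ extends to an even character of $\pm M$. It is therefore the restriction of an even polynomial in the matrix entries.

Using the two expressions for $F$ four times, we see that
\[
R(y)=\bj(x_1,y)^{-1}\bj(x_2,y)\,\bj(x_2,y_1)^{-1}\bj(x_1,y_1)\in\Sigma
\]
for $\bar m$-almost every $y$ with $j(x_1,y)j(x_2,y)>0$.

Let $Z$ be the variety of pairs $(f,V)$, where $f\in\mathcal F_\Theta$ and $V\subset E_{\bar\alpha}(f)$ has dimension $D$. The matrix $R(y)$ is the value at $z(y)=(\xi(y),\bar V_y)$ of a rational function $R$ on $Z$. This function is regular wherever $f$ is transverse to $\xi(x_1)$ and $\xi(x_2)$, and $V$ is perfectly paired with $V_{x_1}$. It equals the identity at $z(y_1)$.

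Let $\mathcal Z\subset Z$ be the support of the image under $z$ of $\bar m|_{\{\dim\bar V_y=D\}}$. It is $\Gamma$-invariant. By continuity, $R\in\Sigma$ on $\mathcal Z$ near $z(y_1)$. Put $f_1=\operatorname{tr}(RR^{\top})/D$. Evaluating the even polynomial at $R/\sqrt{f_1}$ gives a rational function $f_2$, regular near $z(y_1)$, such that
\begin{equation}\label{spiral}
f_2=f_1^{i\theta}\quad\text{on }\mathcal Z\text{ near }z(y_1).
\end{equation}

\textbf{Step 2: Contracting charts.}
We may assume that $\zeta_1$ lies in a good set $\cG$. By Poincar\'e recurrence on $\Omega$, there are $\gamma_n\to\infty$ with $\zeta_1\in\cK_{\gamma_n}\cap\gamma_n^{-1}\cG$ and $\gamma_n\zeta_1\to\zeta_1$. These elements are eventually hyperbolic, with fixed points $\gamma_n^+\to x_1$ and $\gamma_n^-\to y_1$.

By Lemmas \ref{cartan} and \ref{approx}(1), a subsequence of the operators $e^{|\gamma_n|}\gamma_n$ on $E_{\gamma_n^+}$ converges. The limit has image $V_{x_1}$, and its kernel is the annihilator of $\bar V_{y_1}$. These two subspaces are complementary. The action of $\gamma_n^{-1}$ on $\bar E_{\gamma_n^-}$ is the transpose of that of $\gamma_n$ on $E_{\gamma_n^+}$. So for large $n$ it preserves a splitting $V_n\oplus W_n$, with all eigenvalues on $V_n$ larger in modulus than those on $W_n$. Moreover $V_n\to\bar V_{y_1}$ and $W_n^\perp\to V_{x_1}$.

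Consider the pairs $(f,V)$ with $f$ transverse to $\xi(\gamma_n^+)$ and $V$ perfectly paired with $W_n^\perp$. They form an affine chart of $Z$, parametrized by the product of the nilradical of $\xi(\gamma_n^+)$ with $\operatorname{Hom}(V_n,W_n)$. Its origin is $z_n=(\xi(\gamma_n^-),V_n)$, and $z_n\to z(y_1)$. In this chart $\gamma_n^{-1}$ acts linearly. Its spectral radius is less than one, by (Y1) and the gap between the eigenvalues.

\textbf{Step 3: The contradiction.}
For $\mu_{x_1}$-almost every $y$, the point $z(y)$ lies in $\mathcal Z$, and it lies in the $n$-th chart for all large $n$. By \eqref{spiral} and Lemma \ref{transcendence}, $f_1(z(y))=f_1(z_n)$. Letting $n\to\infty$ gives $f_1(z(y))=1$, that is,
\[
j(x_1,y)=\frac{j(x_1,y_1)}{j(x_2,y_1)}\,j(x_2,y)\qquad\text{for }\mu_{x_1}\text{-almost every }y.
\]
So $\mu_{x_1}$ is bounded by a multiple of $\mu_{x_2}$, which is finite near $x_1$. This contradicts \eqref{infinitemass}.
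\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
An invariant set of finite positive volume comes from a block, so the lower bound is Proposition \ref{lower} with $\lambda=1$. For lattices, the volume is finite by Proposition \ref{finite}, and so there are finitely many ergodic components. They are mixing by Proposition \ref{mixing}, applied to functions pulled back from $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{main} for lattices}\label{seccount}

\textbf{Step 1: Equidistribution.}
Fix a good set $\cG\subset\cK$ of positive measure. Define measures $\nu_T$ on the space of triples $(\zeta,\zeta^*,g)$, where $\zeta,\zeta^*\in\cG$ have the same $D$ and $g\in\CO(D)$, by
\[
\int\varphi\,d\nu_T=\sum_\gamma\int_{\cG\cap\gamma^{-1}\cG}\varphi\big(\zeta,\gamma\zeta,e^Tc(\gamma,x)\big)\,d\mu(\zeta).
\]
By \eqref{correlation} and Proposition \ref{mixing}, these integrals converge as $T\to\infty$ whenever
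\[
\varphi=\varphi_1(\zeta)\varphi_2(\zeta^*)\int f_1(h)f_2(gh)\,dh
\]
with continuous, compactly supported factors. Such functions bound $\nu_T$ on compact sets, and their linear combinations approximate every continuous compactly supported function. So $\nu_T$ converges vaguely to a measure $\nu$.

Let $\mu_i$ be the restriction of $\mu$ to $\cG\cap(A_i\times B_i)$, and put $s=|g|/j(\zeta)$. By mixing of the $\Omega_i$, the image of $\nu$ in the variables $(\zeta,\zeta^*,s)$ is
\begin{equation}\label{marginal}
\sum_i\frac1{\vol(\Omega_i)}\,\mu_i\otimes\mu_i\otimes\frac{ds}s.
\end{equation}

\textbf{Step 2: Smoothed counting.}
Let $\psi\ge0$ be continuous with compact support in $\R$. For large $T$,
\[
S(T):=e^{-T}\sum_\gamma\psi(T-|\gamma|)=\sum_\gamma\int_{\cK_\gamma}\frac{\psi(T-|\gamma|)}{e^T\mu(\cK_\gamma)}\,d\mu .
\]
The integrands are uniformly bounded by Lemma \ref{boxes}(1). Let $S_\cG(T)$ be the sum obtained by restricting each integral to $\cG\cap\gamma^{-1}\cG$. By Lemma \ref{boxes}(3),
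\begin{equation}\label{error}
0\le S(T)-S_\cG(T)\le C_\psi\,\mu(\cK-\cG),
\end{equation}
where $C_\psi$ does not depend on $\cG$ or $T$.

The function
\[
\varphi_\psi(\zeta,\zeta^*,g)=\frac{\psi\big(\log\|\Psi(\zeta,\zeta^*,g)\|\big)}{s\,\mu^y(I_y)\,\mu_{x^*}(I_{x^*})}
\]
is continuous with compact support. A point contributing to $\int\varphi_\psi\,d\nu_T$ has $\gamma'(x)\asymp e^{-T}$. As $T\to\infty$, this forces $\gamma\to\infty$ and $\zeta\in\cK_\gamma$. By Lemma \ref{approx}(1) it also forces $|\gamma|=T+O(1)$. So Lemma \ref{approx}(1) and (2), with Lemma \ref{boxes}(3), give
\[
S_\cG(T)=\int\varphi_\psi\,d\nu_T+o(1)\longrightarrow\int\varphi_\psi\,d\nu .
\]
Since $\mu(\cK-\cG)$ can be arbitrarily small, \eqref{error} shows that $S(T)$ converges.

\textbf{Step 3: Existence and positivity.}
The limit of $S(T)$ is a positive Radon measure evaluated at $\psi$. Replacing $T$ by $T+u$ shows that this measure is $c\,e^{-r}dr$ for some $c\ge0$. By Lemma \ref{boxes}, $e^{-T}N(T-R)\lesssim e^{-R}$ uniformly in $T$. Approximating the indicator of $[0,R]$ and letting $R\to\infty$, we obtain $e^{-T}N(T)\to c$.

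By \eqref{marginal}, $\nu\ne0$. Hence $\int\varphi_\psi\,d\nu>0$ for some $\psi$, and $c>0$ by \eqref{error}. This proves the existence of the limit and part (1).

\textbf{Step 4: The area bound.}
By Lemma \ref{approx}(3), $\|\Psi\|\le\lambda(\zeta)s$ on the support of $\nu$. Also
\[
\int\frac{d\mu_i(x,y)}{\mu^y(I_y)}\le\bar m(B_i),\qquad\int\frac{d\mu_i(x,y)}{\mu_x(I_x)}\le m(A_i).
\]
If $0\le\psi\le1_{[0,\infty)}$, then \eqref{marginal} and \eqref{refined} give
\[
\int\varphi_\psi\,d\nu\le\sum_i\frac{m(A_i)\bar m(B_i)}{\vol(\Omega_i)}\int_{1/\lambda_i}^\infty\frac{ds}{s^2}\le\frac{\sum_im(A_i)\bar m(B_i)}{\pi\area(\D/\Gamma)}\le\frac{\ell_\alpha\ell_{\bar\alpha}}{\pi\area(\D/\Gamma)}.
\]
Let $\mu(\cK-\cG)\to0$, and let $\psi$ increase to $1_{(0,\infty)}$. This proves part (2).

Finally, suppose $\alpha$ is not the boundary root. Then $E_x$ and $\bar E_y$ are lines, so $j>0$, there is only one block, and $\|\Psi\|=s$. The same computation gives $c_\alpha(\rho)=\ell_\alpha\ell_{\bar\alpha}/\vol(\Omega)$. \qed

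\begin{thebibliography}{99}

\bibitem{Ba} M.~Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002).

\bibitem{Be} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. 26 (2000).

\bibitem{BGLPW} J.~Beyrer, O.~Guichard, F.~Labourie, B.~Pozzetti and A.~Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem{BCZZ} P.-L.~Blayac, R.~Canary, F.~Zhu and A.~Zimmer, \emph{Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups}, arXiv:2404.09718.

\bibitem{BCKM} H.~Bray, R.~Canary, L.-Y.~Kao and G.~Martone, \emph{Counting, equidistribution and entropy gaps at infinity with applications to cusped Hitchin representations}, arXiv:2102.08552.

\bibitem{BCLS} M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino, \emph{Simple root flows for Hitchin representations}, arXiv:1708.01675.

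\bibitem{BIW} M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010).

\bibitem{CZZ} R.~Canary, T.~Zhang and A.~Zimmer, \emph{Entropy rigidity for cusped Hitchin representations}, arXiv:2201.04859.

\bibitem{Co} Y.~Coud\`ene, \emph{On invariant distributions and mixing}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem{ELO} S.~Edwards, M.~Lee and H.~Oh, \emph{Uniqueness of conformal measures and local mixing for Anosov groups}, Michigan Math. J. 72 (2022).

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem{GLW} O.~Guichard, F.~Labourie and A.~Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

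\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Generalizing Lusztig's total positivity}, Invent. Math. 239 (2025).

\bibitem{GR} Y.~Guivarc'h and A.~Raugi, \emph{Actions of large semigroups and random walks on isometric extensions of boundaries}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\bibitem{KZ} D.~M.~Kim and A.~Zimmer, \emph{Measurable boundary maps and Patterson--Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary}, arXiv:2603.28694.

\bibitem{PS} R.~Potrie and A.~Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. 209 (2017).

\bibitem{PSW} B.~Pozzetti, A.~Sambarino and A.~Wienhard, \emph{Anosov representations with Lipschitz limit set}, Geom. Topol. 27 (2023).

\bibitem{R} T.~Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{S} A.~Sambarino, \emph{The orbital counting problem for hyperconvex representations}, Ann. Inst. Fourier 65 (2015).

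\bibitem{Y1} Z.~Yao, \emph{Critical exponent rigidity for $\Theta$-positive representations}, arXiv:2505.17559.

\bibitem{Y2} Z.~Yao, \emph{Entropy rigidity for maximal representations}, arXiv:2601.03585.

\end{thebibliography}

\end{document}
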